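# A Multi-Ring Theorem for random matrices with partial unitary invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study matrices $A=UT$, where $T$ is deterministic and bounded, and $U$ is block diagonal with $m$ Haar unitary blocks of the same size, any two of which are independent or equal. We prove that the limiting eigenvalue distribution is supported by at most $m$ concentric rings, and that the mass of each ring is a multiple of $1/m$. The case $m=1$ is the Single Ring Theorem. When the blocks are independent and $T$ is irreducible, all the gaps are located by explicit Perron roots. We also show that a circle on which the resolvent is bounded encloses, with exponentially high probability, an exact multiple of the block size in eigenvalues.

## 1. Introduction

Let $A=UT$, with $U$ Haar distributed on the unitary group and $T$ deterministic. The Single Ring Theorem was predicted by Feinberg and Zee [FZ] and proved by Guionnet, Krishnapur and Zeitouni [GKZ], under hypotheses later relaxed in [RV, BD]. It says that if the singular value distribution of $T$ tends to $\Theta$, then the eigenvalues of $A$ fill one annulus, however many components the support of $\Theta$ has. The radii are given by
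$$a^{-2}=\int x^{-2}\,d\Theta(x),\qquad b^2=\int x^2\,d\Theta(x).\tag{1}$$
The limit is the Brown measure computed by Haagerup and Larsen [HL]. Guionnet and Zeitouni [GZ] proved the convergence of the support. Benaych-Georges [BG2] accounted for the $L^2$ norms in (1) by estimating powers of $A$, and obtained exponential bounds for this convergence.

That there is only one ring is read off the explicit formula of [HL], which does not tell what survives under a smaller symmetry group. Feinberg, Scalettar and Zee [FSZ] observed that several rings can appear when $U$ does not range over the whole unitary group. This breakdown was recently studied numerically, in a nearly normal model, in [FRSZ].

Here we let $U$ be Haar distributed on the unitary group of the commutant of a fixed finite-dimensional algebra $B$. This covers $U=U_1\oplus\dots\oplus U_m$ and $U=I_m\otimes U_1$. Theorem 1 says that, for every bounded $T$,

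> *the fraction of eigenvalues enclosed by a gap is the trace of a projection of $B$.*

So there is a single ring in the classical case because $\mathbb C$ has no nontrivial projection. Theorem 4 extends (1) to the intermediate gaps. Theorem 5 gives a non-asymptotic version of the quantization, whose proof exhibits its topological origin.

The closest earlier results are the following.

- Algebra-valued $R$-diagonal elements, which are our limit objects, were introduced in [ŚS] and studied in [BoD].
- The Gaussian counterpart of our model has its spectrum in a disc [AEK, AK].
- For $\sum a_i\otimes u_i$, with $u_i$ free Haar unitaries, the traces of Riesz projections are quantized by the K-theory computation of [PV]. That argument does not reach general $T$, nor gaps of the Brown measure lying inside the spectrum.
- Convergence to the Brown measure was proved for polynomials in Ginibre matrices by Han [H], and in GUE matrices by Collins, Kitagawa, Miyagawa, Yuan and Zhong [CKMYZ].

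The main new point is an inequality for the linearized subordination equations (Lemmas 12 and 13). It prevents the radial distribution function from being flat at a forbidden value. Several other ingredients have precedents. Adding a Ginibre component by a convexity argument, and deducing rigidity from harmonicity of the potential, both appear in [CKMYZ]. Triangularization followed by a net argument appears in [H]. Minimizing over conjugations is the operator scaling used in [MS], and the Perron–Frobenius normalization in Lemma 12 is in the spirit of [AEK].

## 2. Main results

Fix $m_1,\dots,m_d\ge1$ and set $m=\sum m_a$. For $N=\sum m_an_a$, consider the commuting subalgebras of $M_N(\mathbb C)$
$$B=\bigoplus_{a=1}^d M_{m_a}(\mathbb C)\otimes I_{n_a},\qquad B'=\bigoplus_{a=1}^d I_{m_a}\otimes M_{n_a}(\mathbb C).$$
Let $U=\bigoplus I_{m_a}\otimes U_a$, with $U_1,\dots,U_d$ independent Haar unitary matrices, and let $A=UT_N$ with $T_N$ deterministic. We make the following assumption.

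**(H)** As $N\to\infty$, $n_a/N\to\alpha_a>0$, $\|T_N\|\le M$, and the normalized trace of every word in $T_N$, $T_N^*$ and elements of $B$ converges.

Then $(U,T_N)$ converges in $*$-moments to a pair $(u,T)$ in a tracial von Neumann algebra containing $B$ (see the Appendix). We write $\tau$ for the normalized trace and $E$ for the trace-preserving conditional expectation onto $B$, both for matrices and in the limit. Let $\mu$ be the Brown measure of $uT$, which is rotation invariant, and set
$$F(r)=\mu(\{|z|\le r\}),\qquad \mathcal L=\Big\{\sum_a j_a\alpha_a\ ;\ j_a\in\{0,\dots,m_a\}\Big\}.$$
Thus $\mathcal L$ is the set of traces of projections of $B$. A *ring* is a set $\{a\le|z|\le b\}$ with $0\le a\le b$.

**Theorem 1.** *Assume (H).*

*(i) The empirical eigenvalue distribution of $A$ converges weakly, in probability, to $\mu$.*

*(ii) If $F$ is constant on an open interval of $(0,\infty)$, its value there belongs to $\mathcal L$.*

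*Consequently, the support of $\mu$ is a union of at most $\#\mathcal L-1$ disjoint rings. If $n_1=\dots=n_d$, there are at most $m$ rings, and their masses are multiples of $1/m$.*

No regularity or invertibility of $T_N$ is required. The convergence assumption can also be removed.

**Corollary 2.** *For every $\varepsilon>0$ there is $c=c(\varepsilon,m,M)>0$ with the following property. Let $n_1=\dots=n_d=n\ge1/c$ and $\|T_N\|\le M$, and order the eigenvalues $\lambda_i$ of $A$ by modulus. With probability at least $1-\varepsilon$, we have $\big||\lambda_i|-|\lambda_j|\big|\le\varepsilon$ whenever $|i-j|\le cn$ and $\operatorname{dist}(i,n\mathbb Z)\ge\varepsilon n$.*

*Proof.* A sequence of counterexamples with $c\to0$ satisfies (H) along a subsequence. By (ii), the quantile function of $F$ is continuous outside $\frac1m\mathbb Z$. By (i), the empirical quantiles converge to it locally uniformly there, which is a contradiction. ∎

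**Corollary 3.** *Let $a_1,\dots,a_k\in M_m(\mathbb C)$, and let $V_1,\dots,V_k$ be independent Haar unitary matrices of size $n\to\infty$. The eigenvalue distribution of $\sum a_i\otimes V_i$ converges in probability to a measure supported by at most $m$ rings, whose masses are multiples of $1/m$.*

*Proof.* Multiplying by an independent $I_m\otimes U_1$ does not change the law of this matrix. Conditionally on the $V_i$, it satisfies (H) almost surely, by asymptotic freeness. ∎

We now locate the gaps. Call $T$ *irreducible* if $Q^\perp TQ\ne0$ for every projection $Q\neq0,1$ of $B$, where $Q^\perp=1-Q$. For a central projection $P$ of $B$ and $r>0$, set
$$L=rP+P^\perp T,\qquad D=PT+rP^\perp,\qquad S=DL^{-1}.$$
If $L$ has an inverse in $L^2(\tau)$, let $\rho_P(r)$ be the spectral radius of the positive map $\Phi:x\mapsto E(SxS^*)$ on $B$. Otherwise let $\rho_P(r)=\infty$.

**Theorem 4.** *Assume (H).*

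*(i) If $\rho_P(r)<1$, then $F=\tau(P)$ in a neighbourhood of $r$.*

*(ii) Let $T$ be irreducible and let $F=\kappa$ on an open interval $I\subset(0,\infty)$. Suppose that all the $m_a$ equal $1$, or that $\kappa\in\{0,1\}$. Then for every $r\in I$ outside a discrete set, $\rho_P(r)<1$ for some central projection $P$ with $\tau(P)=\kappa$.*

For $B=\mathbb C$ we get $\rho_1(r)=b^2/r^2$ and $\rho_0(r)=r^2/a^2$, which gives (1). When some $m_a>1$, intermediate gaps may correspond to noncentral projections. Theorem 1 covers those gaps, but Theorem 4 does not locate them.

**Example.** Take $m$ independent blocks of size $n$ and $T_N=t\otimes I_n$, with $t\in M_m(\mathbb C)$. If $t$ is close to a diagonal matrix whose entries have distinct nonzero moduli, Theorem 4(i) yields $m$ rings. So the bound $m$ is attained, even with $T$ irreducible.

Now let $m=2$, $t_{12}t_{21}\ne0$ and $|t_{11}|\ge|t_{22}|$. For $P$ the second block,
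$$S=\frac1{t_{11}}\begin{pmatrix}r&-t_{12}\\ t_{21}&r^{-1}\det t\end{pmatrix},$$
and $\rho_P(r)$ is the Perron root of $(|S_{ab}|^2)$. It follows that there are two rings if and only if $|t_{11}|^2>|\det t|+|t_{12}t_{21}|$.

The next result is non-asymptotic and makes no assumption on $T_N$. We write $s_{\min}$ for the smallest singular value.

**Theorem 5.** *Let $0<\delta\le r$, and suppose that $\mathbb P(s_{\min}(r-A)\ge\delta)\ge1/2$. For some universal $C,c>0$, the following holds with probability at least*
$$1-CN(r/\delta)^2\exp\big(-c\,(\delta/r)^2\min_a n_a\big).$$
*We have $s_{\min}(z-A)\ge\delta/4$ for all $|z|=r$, and the number of eigenvalues in $\{|z|<r\}$ is exactly $\sum j_an_a$, for some integers $0\le j_a\le m_a$.*

**Corollary 6.** *Assume (H) with $n_1=\dots=n_d=n$. Assume also that the $m^2$ blocks of size $n$ of $T_N$ converge strongly, that is, the norms of $*$-polynomials in them converge to the norms of the limits. Suppose that $\rho_P(r)<1$ and that $L$ has a bounded inverse. Then there is $c>0$ such that, for large $N$ and with probability at least $1-e^{-cN}$, the matrix $A$ has no eigenvalue within distance $c$ of the circle $|z|=r$ and exactly $\operatorname{rank}P$ eigenvalues inside it.*

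## 3. Proof of Theorem 1(i)

Constants $C,c>0$ may depend on $m,\alpha_a,M$ and $r$, and $N$ is large. For an operator $y$ and $\eta>0$, put
$$\ell(y,\eta)=\tfrac12\tau\log(y^*y+\eta^2),\qquad \ell(y)=\lim_{\eta\downarrow0}\ell(y,\eta),\qquad K=y^*(yy^*+\eta^2)^{-1},$$
$$\Gamma_1=\eta(yy^*+\eta^2)^{-1},\qquad\Gamma_2=\eta(y^*y+\eta^2)^{-1},\qquad g_i=E(\Gamma_i).$$
Then $\tau(g_1)=\tau(g_2)$, $d\ell=\operatorname{Re}\tau(K\,dy)$ and $dK=-K\,dy\,K+\Gamma_2\,dy^*\,\Gamma_1$. The function $\ell(\cdot,\eta)$ is $\frac1{2\eta}$-Lipschitz for the norm $\tau|\cdot|$, and
$$\tfrac12\eta\,\tau(g_2)\le\ell(y,2\eta)-\ell(y,\eta)\le\tfrac32\eta\,\tau(g_2).\tag{2}$$
For matrices, the Cauchy–Binet formula gives
$$\det(y^*y+\eta^2)=\sum_{|I|=|J|}\eta^{2(N-|I|)}|\det y_{IJ}|^2.\tag{3}$$
Hence, by subharmonicity, for all matrices $Z,W$ and all $\eta\ge0$:

$(\star)$ *the mean of $\ell(Z+sW,\eta)$ over $|s|=t$ is a convex function of $\log t$, with slopes in $[0,1]$.*

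### 3.1. Three lemmas

**Lemma 7.** *For every matrix $Z$, every $\beta\in B'$ and every projection $\pi\in B'$,*
$$\mathbb E\ell(rU\beta-Z)\le\mathbb E\ell(rU-Z)+\log^+\|\beta\|,\qquad \log r\le\mathbb E\ell(rU-Z\pi)\le\mathbb E\ell(rU-Z).$$

*Proof.* By polar decomposition and invariance of $U$, we may take $\beta=\sum s_iq_i$, where $s_i\ge0$ and the $q_i$ are projections of $B'$ with sum $1$. Multiplying $s_i$ by a phase does not change the law of $U\beta$. By $(\star)$, the expectation does not decrease when each $s_i$ is raised to $\max(1,\|\beta\|)$. The bound on the slopes then gives the first inequality.

Similarly, $\mathbb E\ell(rU-Z(\pi+s\pi^\perp))$ is constant on $|s|=1$, so it is at least its value at $s=0$. The lower bound $\log r$ is the case $\pi=0$. ∎

Call a matrix $Z$ *$(k,\varepsilon)$-irreducible* if the $k$-th largest singular value of $Q^\perp ZQ$ is at least $\varepsilon$ for every projection $Q\ne0,1$ of $B$.

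**Lemma 8.** *Let $Z$ be $(k,\varepsilon)$-irreducible, with $\|Z\|\le C$, $\sqrt N\le k\le N$ and $\varepsilon\le1/2$. Put $\delta=\varepsilon^{(CN/k)^m}$. With probability at least $1-me^{-N}$, every unit vector $x$ with $|(rU-Z)x|\le\delta$ satisfies $E(xx^*)\ge\delta^2/N$.*

*Proof.* Let $y=rU-Z$. The component of $x$ in $\mathbb C^{m_a}\otimes\mathbb C^{n_a}$ has $m_a$ Schmidt coefficients. Their squares, divided by $n_a$, are the eigenvalues of $E(xx^*)$. So it suffices to bound all $m$ coefficients from below.

Put $\delta_1=\varepsilon^{C}\le m^{-1/2}$ and $\delta_{j+1}=\delta_j^{CN/k}$, so that $\delta_m\ge\delta$. Suppose that $|yx|\le\delta_m$ and that some coefficient is less than $\delta_m$. Then for some $1\le j<m$, the $j$ largest coefficients are at least $\delta_j$ and the others are less than $\delta_{j+1}$.

Put $t=\delta_{j+1}$ and discard the small coefficients. We obtain a projection $Q\ne0,1$ of $B$ and a vector $x'\in\operatorname{ran}Q$ such that $|x'|\le1$, $|yx'|\le Ct$, and the $j$ coefficients of $x'$ are at least $\delta_j$. Applying a unitary of $B$ within $Ct$ of $1$, we may assume that $Q$ lies in a fixed net of cardinality $(C/t)^C$.

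Fix $Q$, and let $R$ be its rank as an $N\times N$ matrix. Since $U$ commutes with $Q$, we have $|Q^\perp ZQx'|\le Ct$. This confines $k$ coordinates of $x'$ to a ball of radius $Ct/\varepsilon$. So the vectors with this property and with $j$ coefficients at least $\delta_j$ have a $t$-net, made of such vectors, of cardinality at most $C^N\varepsilon^{-2k}t^{-2(R-k)}$.

For a net point, the inequality $|yx'|\le Ct$ places $U_av$ within $Ct/\delta_j$ of a prescribed vector, for each of the $j$ Schmidt vectors $v\in\mathbb C^{n_a}$. Given the previous ones, each $U_av$ is uniform on the sphere of a subspace of dimension at least $n_a-m$. The probability is therefore at most $(Ct/\delta_j)^{2R-C}$.

The union bound gives $(C/(\varepsilon\delta_j))^{2N}t^{2k-C}$. This is at most $e^{-N}$ if the constant in the definition of $\delta_{j+1}$ is large enough. ∎

Let $G=\bigoplus I_{m_a}\otimes G_a$, with $G_a$ independent complex Ginibre matrices whose entries have variance $1/n_a$. Set $\eta_N=N^{-1/2}$.

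**Lemma 9.** *Let $y=Z+\sigma G$, with $Z$ deterministic and $0<\sigma\le1$.*

*(a) For all $\eta>0$, $\mathbb E\tau(g_1g_2)\le\sigma^{-2}$.*

*(b) If $\|Z\|\le C$ and $\eta_N\le\eta\le1$, then $\mathbb E\ell(y,\eta)\le\mathbb E\ell(y,\eta_N)+C\sigma^{-1}\eta^{1/(2m)}$.*

*Proof.* (a) Write $G=\sum\gamma_ee$, where the $\gamma_e$ are standard complex Gaussians and $e$ runs over the matrices $n_a^{-1/2}I_{m_a}\otimes e_{ij}$. We have $\sum_eexe^*=E(x)$ for all $x$. Integration by parts gives
$$\sigma\partial_\sigma\mathbb E\ell(y,\eta)=\sigma^2\sum_e\mathbb E\tau(e\Gamma_2e^*\Gamma_1)=\sigma^2\,\mathbb E\tau(g_1g_2).$$
The left-hand side is at most $1$ by $(\star)$.

(b) *Step 1: balancing.* For invertible $h\in B$, let $y^h=hyh^{-1}=hZh^{-1}+\sigma G$, and let $f(\eta)=\inf_h\mathbb E\ell(y^h,\eta)$. Write $\bar g_i$ for the expectation of the matrix $g_i$ attached to $y^h$.

Whatever $h$ is, $g_i$ is a $C/(N\eta^2)$-Lipschitz function of $(\gamma_e)$. By (a) and the Gaussian Poincaré inequality, $\tau(\bar g_1\bar g_2)\le C\sigma^{-2}$ for $\eta\ge\eta_N$.

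Since $yK-Ky=\eta(\Gamma_2-\Gamma_1)$, the derivative of $\mathbb E\ell(y^h,\eta)$ along $s\mapsto e^{sb}h$, for $b=b^*\in B$, is $\eta\,\tau(b(\bar g_2-\bar g_1))$. This function of $h$ is bounded below. So Ekeland's principle, applied with a right-invariant metric, gives a minimizing sequence along which $\bar g_1-\bar g_2\to0$. Along it, $\limsup\tau(\bar g_2)\le C/\sigma$. By (2), $f(2\eta)\le f(\eta)+C\eta/\sigma$. Summing dyadically,
$$f(\eta)\le f(\eta_N)+C\eta/\sigma\qquad(\eta\ge\eta_N).\tag{4}$$

*Step 2: removing the conjugation.* We claim that for all $h$ and all $\eta\le1$,
$$\ell(y,\eta^{2m})\le\ell(y^h,\eta)+C\eta.\tag{5}$$
We may assume $h>0$. Suppose that two consecutive eigenvalues of $h$ have ratio larger than $\eta^{-2}$, and let $Q$ be the spectral projection above this gap. Let $h_s=h(sQ+Q^\perp)$, and decrease $s$ from $1$ until the ratio equals $\eta^{-2}$.

Throughout, $\|Q^\perp y^{h_s}Q\|\le C\eta^2$, so deleting this block changes $\ell(\cdot,\eta)$ by at most $C\eta$. After the deletion, each minor is a monomial in $s$ of nonnegative degree. By (3), $\ell(\cdot,\eta)$ is then nondecreasing in $s$. So the operation increases $\ell(y^h,\eta)$ by at most $C\eta$.

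After at most $m-1$ such operations, we reach some $h'$ with $\kappa:=\|h'\|\|h'^{-1}\|\le\eta^{-2(m-1)}$. For invertible $y$, we have $\det(y^*y+\eta^2)=|\det y|^2\prod_i(1+\eta^2s_i(y^{-1})^2)$, and the singular values satisfy $s_i(y^{-1})\le\kappa\,s_i((y^{h'})^{-1})$. Hence $\ell(y,\eta/\kappa)\le\ell(y^{h'},\eta)$, and this extends to all $y$ by continuity. This proves (5).

Finally, apply (5) and (4) at $\eta^{1/(2m)}$, and use $f(\eta_N)\le\mathbb E\ell(y,\eta_N)$. ∎

### 3.2. Convergence of the determinant

**Proposition 10.** *For every $r>0$, $\ell(rU-T_N)\to\ell(ru-T)$ in $L^1$.*

*Proof.* We have $\ell(rU-T_N)\le\ell(rU-T_N,\eta)$, and the right-hand side tends to $\ell(ru-T,\eta)$ in $L^1$. So it suffices to prove that $\liminf\mathbb E\ell(rU-T_N)\ge\ell(ru-T)$.

*Step 1: triangularization.* Fix $\theta>0$ with $(m+1)^2\theta<1/(4m)$, and put
$$k=\lceil N^{1-\theta}\rceil,\qquad\varepsilon_j=\exp\big(-N^{(m+1)(m+1-j)\theta}\big)\quad(0\le j\le m).$$
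We build a matrix $T'$ and an ordered partition of unity $Q_1,\dots,Q_j$ in $B$. We start from $T'=T_N$ and $j=1$.

Suppose that some block $Q_iT'Q_i$ is not $(k,\varepsilon_j)$-irreducible for the algebra $Q_iBQ_i$. Split $Q_i=Q+Q'$ so that the $k$-th singular value of $Q'T'Q$ is less than $\varepsilon_j$. Let $\pi^\perp\in B'$ project onto the $B$-invariant subspace generated by the first $k-1$ right singular vectors of $Q'T'Q$. Replace $T'$ by $T'\pi$. Then $\|Q'T'Q\|<\varepsilon_j$, and the blocks made small earlier remain small.

The procedure stops at some $j\le m$. At that point the diagonal blocks of $T'$ are $(k,\varepsilon_j)$-irreducible, and the part below the diagonal has norm at most $m\varepsilon_{j-1}$. Moreover $\|T'\|\le M$, and $T'-T_N$ has rank $o(N)$.

Fix $\sigma\in(0,1)$, and let $y=rU+\sigma G-T'$, with $G$ independent of $U$. Since $rU+\sigma G$ has the law of $rU(1+\sigma G/r)$, Lemma 7 gives
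$$\mathbb E\ell(rU-T_N)\ge\mathbb E\ell(rU-T')\ge\mathbb E\ell(y)-C\sigma.\tag{6}$$

*Step 2: the smallest singular value.* Apply Lemma 8 to a diagonal block of $y$, conditionally on $G$ with $\|G\|\le C$. Adding an element of $B'$ does not affect irreducibility. We get $\delta\ge\varepsilon_j^{CN^{m\theta}}$.

On the event of that lemma, suppose that the block has a singular value less than $\eta:=\delta/N^2$. Then $g_2\ge\delta^2/(2N\eta)$ and $\tau(g_1)\ge1/(2N\eta)$, so $\tau(g_1g_2)\ge N^2/4$. By Lemma 9(a), this has probability tending to $0$.

So with probability tending to one, the upper triangular part of $y$ has an inverse of norm at most $(CN^2/\delta)^m\le\varepsilon_{j-1}^{-1/2}$. A Neumann series then gives $\|y^{-1}\|\le1/\varepsilon_0$.

*Step 3: conclusion.* Let $g_2$ be taken at $\eta_N$. By (2) and Lemma 9(b), $\mathbb E[\eta_N\tau(g_2)]\le C\sigma^{-1}N^{-1/(4m)}$. The inequality $\log(1+x)\le\frac x{1+x}(1+\log(1+x))$ gives
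$$0\le\ell(y,\eta_N)-\ell(y)\le C\,\eta_N\tau(g_2)\,(1+\log^+\|y^{-1}\|).$$
By the choice of $\theta$, this tends to $0$ in probability.

It also tends to $0$ in $L^1$, because $\ell(y)$ is bounded in $L^2$. Indeed, replacing $U$ by $e^{i\varphi}U$ turns $\ell(y)$ into $\frac1N\sum\log|re^{i\varphi}-\lambda_i|$, where the $\lambda_i$ are the eigenvalues of $U^*(T'-\sigma G)$. Each term has $L^2(d\varphi)$ norm at most $C(1+|\lambda_i|)$.

By $(\star)$, $\mathbb E\ell(y,\eta)\ge\mathbb E\ell(rU-T',\eta)$, and the latter tends to $\ell(ru-T,\eta)\ge\ell(ru-T)$. With (6) and Lemma 9(b), we obtain
$$\liminf\mathbb E\ell(rU-T_N)\ge\ell(ru-T)-C\sigma-C\sigma^{-1}\eta^{1/(2m)}.$$
Let $\eta\to0$, and then $\sigma\to0$. ∎

The variable $\ell(z-A)$ has the law of $\ell(|z|U-T_N)$. By Lemma 7, its $L^1$ norm is at most $C+2|\log|z||$, with $C$ uniform on bounded sets of $z$. By dominated convergence, the logarithmic potential of the eigenvalues converges to that of $\mu$ in $L^1_{\rm loc}(\mathbb C)$, in expectation. Taking Laplacians proves Theorem 1(i). ∎

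## 4. Proof of Theorem 1(ii)

Suppose that $Q^\perp TQ=0$ for some projection $Q\ne0,1$ of $B$. Then $uT$ is triangular, so $F=\tau(Q)F_1+\tau(Q^\perp)F_2$. Here $F_1$ and $F_2$ belong to the compressions of the model by $Q$ and $Q^\perp$, which satisfy (H). If $F$ is constant on an interval, so are $F_1$ and $F_2$. By induction on $m$, we may therefore assume that $T$ is irreducible. In this section, $g_1$ and $g_2$ are attached to $y=ru-T$.

### 4.1. The equations

**Lemma 11.** *For $0<\eta\le1$ and $i=1,2$, we have $c\,\tau(g_i)\le g_i\le C\,\tau(g_i)$.*

*Proof.* The upper bound holds because $B$ is finite-dimensional. By compactness, $\tau(|Q^\perp TQ|^2)\ge c$ for all $Q\ne0,1$. So $T_N$ and $T_N^*$ are $(\lceil cN\rceil,c)$-irreducible, and Lemma 8 applies with a constant $\delta$.

On the event of that lemma, expand $\Gamma_2$ for $rU-T_N$ along its singular vectors. This gives
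$$g_2\ge\frac{\delta^2}N\sum_{s_i\le\delta}\frac\eta{s_i^2+\eta^2}\ge\delta^2\tau(g_2)-\eta.$$
We also have $\eta\le Cg_2$, so $g_2\ge c\,\tau(g_2)$. This passes to the limit. The proof for $g_1$ is the same. ∎

By subordination (see the Appendix), there are positive definite $X,Y\in B$ such that
$$g_1=E(\hat g_1)=(X+r^2Y^{-1})^{-1},\qquad g_2=E(\hat g_2)=(Y+r^2X^{-1})^{-1},\tag{7}$$
where, with $X_\eta=X+\eta$ and $Y_\eta=Y+\eta$,
$$\hat g_1=(X_\eta+TY_\eta^{-1}T^*)^{-1},\qquad\hat g_2=(Y_\eta+T^*X_\eta^{-1}T)^{-1}.$$
The matrix $p=Xg_1=g_2Y=XY(XY+r^2)^{-1}$ has its spectrum in $(0,1)$ and satisfies
$$p(1-p)=r^2g_2g_1,\qquad\tau(p)=r\partial_r\ell(ru-T,\eta).\tag{8}$$
By $(\star)$, $\ell(ru-T,\eta)$ is convex in $\log r$. As $\eta\downarrow0$, it decreases to $\int\log\max(r,|z|)\,d\mu(z)$. Hence $\tau(p)\to F(r)$ at every continuity point of $F$.

### 4.2. Strict monotonicity at $\eta=0$

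Let $(r,X,Y)$, with $X,Y>0$, solve the system (7) for $\eta=0$. Define two Hermitian inner products, the second one on $B$, by
$$\langle\alpha,\beta\rangle=\tau(\hat g_1\alpha\hat g_2\beta^*),\qquad\langle w,w'\rangle_0=r^2\tau(g_1wg_2w'^*).$$
In this subsection, $\|\cdot\|$ and $\|\cdot\|_0$ denote the associated norms.

**Lemma 12.** *Every $w\in B$ can be written $w=c_1+c_2$, with $c_1,c_2\in B$ and $\|c_1T+Tc_2\|\le\|w\|_0$.*

*Proof.* For invertible $h\in B$, the system and the statement are invariant under
$$(T,X,Y,w)\mapsto(hTh^{-1},\ hXh^*,\ (h^*)^{-1}Yh^{-1},\ hwh^{-1}).$$
Choosing $h$ with $(h^*h)X(h^*h)=Y$, we may assume that $X=Y$. Then $p$ is self-adjoint, and $\gamma:=(p(1-p))^{1/2}$ is positive definite.

There is a unique $\xi\in B$ such that $c_1=X^{1/2}\xi X^{-1/2}$ and $c_2=X^{-1/2}\xi X^{1/2}$ have sum $w$. This is seen in an eigenbasis of $X$. Put
$$H=X^{-1/2}TX^{-1/2},\qquad v=\begin{pmatrix}\xi&0\\0&-\xi\end{pmatrix},\qquad\Pi=\begin{pmatrix}H\\1\end{pmatrix}(1+H^*H)^{-1}\begin{pmatrix}H^*&1\end{pmatrix}.$$
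Thus $\Pi$ is the projection onto the graph of $H$. Let $\operatorname{Tr}$ be the sum of the traces $\tau$ of the two diagonal entries. Then
$$\|c_1T+Tc_2\|^2=\tau\big((1+HH^*)^{-1}(\xi H+H\xi)(1+H^*H)^{-1}(\xi H+H\xi)^*\big)=\operatorname{Tr}\big((1-\Pi)v\Pi v^*\big).$$

Let $\mathcal E$ be the conditional expectation onto the diagonal algebra $B\oplus B$. By (7), $\bar\Pi:=\mathcal E(\Pi)=\operatorname{diag}(1-p,p)$. So $\Delta=\Pi-\bar\Pi$ satisfies $\mathcal E(\Delta)=0$ and $\mathcal E(\Delta^2)=\gamma^2$, where $\gamma$ now stands for $\operatorname{diag}(\gamma,\gamma)$. Therefore
$$\|c_1T+Tc_2\|^2=\operatorname{Tr}\big((1-\bar\Pi)v\bar\Pi v^*\big)-\operatorname{Tr}(\Delta v\Delta v^*).$$

Repeat this computation with the scalar $r$ in place of $T$. The matrix $\bar\Pi$ is the same, and $\Delta$ becomes $\left(\begin{smallmatrix}0&\gamma\\\gamma&0\end{smallmatrix}\right)$. We get
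$$\|w\|_0^2=\operatorname{Tr}\big((1-\bar\Pi)v\bar\Pi v^*\big)+\operatorname{Tr}(\gamma v\gamma v^*).$$

It remains to show that $|\operatorname{Tr}(\Delta v\Delta v^*)|\le\operatorname{Tr}(\gamma v\gamma v^*)$. Consider the map
$$\mathcal F(x)=\gamma^{-1/2}\,\mathcal E\big(\Delta\gamma^{-1/2}x\gamma^{-1/2}\Delta\big)\,\gamma^{-1/2}$$
on $B\oplus B$. It preserves positivity and fixes the positive definite element $\gamma$, so its powers are bounded. It is also self-adjoint for the inner product $\operatorname{Tr}(xx'^*)$, so it is a contraction. Apply this to $x=\gamma^{1/2}v\gamma^{1/2}$. ∎

**Lemma 13.** *Along any differentiable curve of solutions $(r,X,Y)$ of (7) with $\eta=0$, if $\dot r>0$ then $\tau(\dot p)>0$.*

*Proof.* Normalize the parameter so that $2\dot r/r=1$ at the point considered. Put
$$b_1=\dot XX^{-1},\qquad b_2=Y^{-1}\dot Y,\qquad\beta=b_1T+Tb_2,\qquad w=b_1+b_2-1.$$
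The operator $\hat K=Y^{-1}T^*\hat g_1=\hat g_2T^*X^{-1}$ satisfies $T\hat K=1-X\hat g_1$ and $\hat KT=1-\hat g_2Y$. Hence $E(T\hat K)=E(\hat KT)=1-p$.

The derivative of $\hat K$ is $-\hat g_2\beta^*\hat g_1$. Differentiating $p=XY(XY+r^2)^{-1}$ gives $\dot p=r^2g_2w^*g_1$. Therefore, for all $c_1,c_2\in B$,
$$\langle c_1T+Tc_2,\beta\rangle=\tau\big((c_1+c_2)\dot p\big)=\langle c_1+c_2,w\rangle_0.\tag{9}$$
Taking $c_i=b_i$ gives $\|\beta\|^2=\|w\|_0^2+\tau(\dot p)$. Now split $w=c_1+c_2$ as in Lemma 12. By (9),
$$\|\beta-c_1T-Tc_2\|^2\le\|\beta\|^2-2\|w\|_0^2+\|w\|_0^2=\tau(\dot p).$$
With $h=b_1-c_1$, the operator on the left is $T+hT-Th$. We show that it is not zero.

Suppose that it is. Let $\lambda$ be an eigenvalue of $h$ with minimal real part, and let $Q\in B$ be the projection onto its eigenspace. Then $(h-\lambda+1)TQ=0$, and $h-\lambda+1$ is invertible, so $TQ=0$. This gives $(1-p)Q=E(\hat KT)Q=0$, which is impossible because $1-p$ is invertible. ∎

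### 4.3. End of the proof

Theorem 1(ii) follows from the next proposition, since the trace of an idempotent of $B$ belongs to $\mathcal L$.

**Proposition 14.** *Let $T$ be irreducible and let $F=\kappa$ on an open interval $I$. For all but countably many $r\in I$, there is a sequence $\eta\to0$ along which $\tau(g_2)\to0$ and $p$ converges to an idempotent $P\in B$ with $\tau(P)=\kappa$.*

*Proof.* The solutions of (7) with $\eta=0$, $X,Y>0$ and $\tau(p)=\kappa$ form a real analytic subset of an open set in a Euclidean space. Such a set is a countable union of connected submanifolds [BM]. By Lemma 13, $r$ is constant on each of them. So only countably many values of $r$ occur.

Take any other $r\in I$. By (8) and Lemma 11, $\tau(g_2)$ is bounded. Suppose that it stays away from $0$ as $\eta\to0$. Then $g_1^{-1}$ and $g_2^{-1}$ are bounded by Lemma 11, and so are $X^{\pm1}$ and $Y^{\pm1}$ by (7). A limit point of $(X,Y)$ solves (7) with $\eta=0$ and $\tau(p)=\kappa$, contrary to the choice of $r$.

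So $\tau(g_2)\to0$ along a sequence. We have $g_1^{1/2}pg_1^{-1/2}=g_1^{1/2}Xg_1^{1/2}$, which lies between $0$ and $1$. Hence $p$ is bounded, by Lemma 11. By (8), its limit points along the sequence are idempotents of trace $\kappa$. ∎

## 5. Proofs of Theorems 4 and 5

### 5.1. Proof of Theorem 4

Writing $S_r$ for $S$, we have $S_r=(P+rP^\perp)S_1(r^{-1}P+P^\perp)$. So $\rho_P$ is either identically infinite or continuous. We shall also use
$$rL^{-1}=P+P^\perp S,\qquad TL^{-1}=P^\perp+PS.\tag{10}$$

(i) Let $\tilde u=u^*P+uP^\perp$ and $x=\tilde uS$. Expanding the product shows that
$$y=ru-T=(uP-P^\perp)(1-x)L.\tag{11}$$
Replacing some of the $U_a$ by their adjoints preserves their joint law. So $(\tilde u,T)$ has the same distribution as $(u,T)$.

If $S$ is bounded, the conjugates $\tilde u^jS\tilde u^{-j}$ are free over $B$, and therefore $\|x^k\|_2^2=\tau(\Phi^k(1))$. By truncation and Fatou's lemma, $\|x^k\|_2^2\le\tau(\Phi^k(1))$ in general. Also $E(x^k)=0$ for $k\ge1$, by rotation invariance.

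Since $\rho_P(r)<1$, the series $W=\sum_{k\ge0}x^k$ converges in $L^2$ and inverts $1-x$. By (10) and (11),
$$ry^{-1}=(P+u^*P^\perp x)\,W\,(u^*P-P^\perp),$$
which lies in $L^2$ because $xW=W-1$. Thus $K\to y^{-1}$ in $L^2$, and
$$r\partial_r\ell(y,\eta)\longrightarrow\operatorname{Re}\tau(ruy^{-1})=\operatorname{Re}\tau\big((P-P^\perp x)W\big)=\tau(P).$$
The same holds for all nearby radii, so $F=\tau(P)$ near $r$.

(ii) Take $r$ and $P$ as in Proposition 14. Under our hypotheses, $P$ is a central projection. Let $t=\tau(g_2)\to0$. By Lemma 11, we may assume that $g_2/t\to g>0$. By (7), $tY\to g^{-1}P$ and $tr^2X^{-1}\to g^{-1}P^\perp$. Hence
$$t\,\hat g_2^{-1}\le t\,(Y_\eta+T^*X^{-1}T)\longrightarrow r^{-2}L^*g^{-1}L$$
in norm. So for each $\delta>0$, eventually $\hat g_2/t\ge r^2(L^*g^{-1}L+\delta)^{-1}$.

On the other hand, $T\hat g_2T^*=X_\eta-X_\eta\hat g_1X_\eta$ and $X-Xg_1X=r^2g_2$. This gives
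$$E(T\hat g_2T^*)=r^2g_2+\eta(1-p-p^*)-\eta^2g_1.$$
Since $P(1-p-p^*)\to-P$, we eventually have
$$E(D\hat g_2D^*)=P\,E(T\hat g_2T^*)+r^2P^\perp g_2\le r^2g_2.$$
Combining these bounds,
$$r^2\tau\big((L^*g^{-1}L+\delta)^{-1}\big)\le1,\qquad E\big(D(L^*g^{-1}L+\delta)^{-1}D^*\big)\le g.$$
Letting $\delta\downarrow0$ shows that $L^{-1}\in L^2$ and $\Phi(g)\le g$. Thus $\rho_P(r)\le1$. There are finitely many central projections. So by continuity, for every $r\in I$ one of them has trace $\kappa$ and satisfies $\rho_P(r)\le1$.

It remains to see that $\{\rho_P=1\}$ is discrete. For $P=1$ this is clear, as $r^2\rho_1(r)$ is constant. For $P\ne1$, the corner $P^\perp S_1P^\perp$ is the inverse of $P^\perp TP^\perp$. So $\rho_P(r)\ge r^2/M^2$, and $\rho_P$ is not constant.

The map $\Phi$ is irreducible. Indeed, if $Q^\perp SQ=0$, then by (10) both $L^{-1}$ and $TL^{-1}$ leave $Q$ invariant. The injective operator $QL^{-1}Q$ has dense range in $Q$, because the algebra is finite. Hence $Q^\perp TQ=0$, and $Q$ is $0$ or $1$. The spectral radius of an irreducible positive map is a simple eigenvalue [EH]. So $\rho_P$ is real analytic, which finishes the proof. ∎

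### 5.2. Proof of Theorem 5

Since $U^*T_N$ has the law of $A$, we work with $U^*T_N$. For each fixed unitary $V\in B'$, the variable $s_{\min}(rUV-T_N)$ has the law of $s_{\min}(r-A)$. It is an $r$-Lipschitz function of $(U_a)$ for the Hilbert–Schmidt distance. By concentration [MM], it is at least $\delta/2$, except with probability $C\exp(-c(\delta/r)^2\min n_a)$.

Let $q_1,q_2,\dots$ be the coordinate projections $I_{m_a}\otimes e_{ii}$, listed block by block. Consider the following two-parameter families of unitaries of $B'$:

- $\exp\big(i\varphi(q_1+\dots+q_k)+i\psi q_{k+1}\big)$, for each $k$;
- $\exp(i\varphi\,q(\psi))$, where $q(\psi)$ is the plane rotation taking $q_k$ to $q_{k+1}$, whenever these two lie in the same block.

These families are covered by $CN(r/\delta)^2$ balls of radius $\delta/(4r)$ in operator norm. So with the stated probability, $s_{\min}(rUV-T_N)\ge\delta/4$ for every $V$ in them. This includes all scalar $V$, which proves the first assertion.

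On this event, let $\operatorname{wind}(q)$ be the winding number of $\varphi\mapsto\det(rUe^{i\varphi q}-T_N)$. The first families show that $\operatorname{wind}(1)=\sum_k\operatorname{wind}(q_k)$. The second show that $\operatorname{wind}(q_k)$ depends only on the block $a$ containing $q_k$; call it $j_a$.

The integer $j_a$ counts the zeros in the unit disc of a polynomial of degree at most $m_a$, so $0\le j_a\le m_a$. Finally, $\operatorname{wind}(1)$ is the number of eigenvalues of $U^*T_N$ in $\{|z|<r\}$. ∎

### 5.3. Proof of Corollary 6

Here $S$ is bounded. We first bound the spectral radius of $x=\tilde uS$, as in [HL]. Replacing $\tilde u$ by $\tilde uv$, with $v$ a free copy of $u$, does not change the distribution of $x$. Then $x^k=a_1\cdots a_k\tilde u^k$, where the $a_j=\tilde u^jvS\tilde u^{-j}$ are centred and free over $B$.

On the free product module, each $a_j$ is the sum of a creation, a length-preserving and an annihilation operator. Only $2k+1$ terms of the product $a_1\cdots a_k$ survive: creations on the left, at most one length-preserving factor, and annihilations on the right. Since $B$ is finite-dimensional, this gives
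$$\|x^k\|\le Ck\max_{k-1\le i+j\le k}\|x^i\|_2\|x^j\|_2.$$
So the spectral radius of $x$ is at most $\rho_P(r)^{1/2}<1$, and $ru-T$ is invertible by (11).

By the strong convergence theorem of [CM], the hypothesis of Theorem 5 holds for large $N$ with a fixed $\delta$. By Theorems 1, 4 and 5, with probability tending to one, $s_{\min}(z-A)\ge\delta/4$ on the circle and the circle encloses exactly $\operatorname{rank}P$ eigenvalues. These properties persist, with $\delta/8$ in place of $\delta/4$, when $U$ moves by less than $\delta/(8M)$. Concentration then gives the exponential bound. ∎

## 6. Appendix: free probability with amalgamation

**Asymptotic freeness.** Assume (H), and let $V$ be an independent copy of $U$. Jointly with $B$, the triple $(U,V,T_N)$ converges in $*$-moments, in probability, to a triple $(u,v,T)$ which is $*$-free over $B$. The unitaries $u,v$ commute with $B$, and $E(u^j)=E(v^j)=0$ for $j\ne0$. When all the $m_a$ equal $1$, this is the rectangular asymptotic freeness theorem of [BG1]. The general case follows by applying that theorem to the blocks of $T_N$ and amplifying.

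**Brown measure.** The measure $\mu$ is characterized by $\int\log|z-\lambda|\,d\mu(\lambda)=\ell(z-uT)=\ell(|z|u-T)$. The Brown measure of a block triangular operator is the weighted sum of those of its diagonal blocks [Br].

**Subordination** [V, BMS]. Let $a_1,a_2$ be self-adjoint and free over a subalgebra $\mathcal B$ of a tracial von Neumann algebra. Let $\zeta\in\mathcal B$ with $\operatorname{Im}\zeta>0$, and put $\mathbf G=(\zeta-a_1-a_2)^{-1}$. There are $\omega_1,\omega_2\in\mathcal B$, with $\operatorname{Im}\omega_i\ge\operatorname{Im}\zeta$, such that
$$E_{W^*(\mathcal B,a_i)}(\mathbf G)=(\omega_i-a_i)^{-1},\qquad\omega_1+\omega_2-\zeta=E_{\mathcal B}(\mathbf G)^{-1}.$$

To derive (7) and (8), first replace $T$ by $vT$. This changes neither $\ell$, nor $g_i$, nor $E(\hat g_i)$. Take $\mathcal B=M_2(B)$, $\zeta=i\eta$ and
$$a_1=\begin{pmatrix}0&ru\\ru^*&0\end{pmatrix},\qquad a_2=-\begin{pmatrix}0&vT\\T^*v^*&0\end{pmatrix}.$$
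The symmetry $(u,v)\mapsto(e^{i\varphi}u,e^{i\varphi}v)$ shows that each $\omega_j$ is block diagonal. With $J=\operatorname{diag}(1,-1)$, we have $\mathbf G^*=-J\mathbf GJ$. Hence $\omega_j=i\operatorname{diag}(X_j,Y_j)$ with $X_j,Y_j\ge\eta$.

Now $E_{\mathcal B}(\mathbf G)=-i\operatorname{diag}(g_1,g_2)$. The Schur complement formula gives
$$g_1^{-1}=X_1+r^2Y_1^{-1}=X_1+X_2-\eta,\qquad g_2^{-1}=Y_1+r^2X_1^{-1}=Y_1+Y_2-\eta.$$
With $X=r^2Y_1^{-1}$ and $Y=r^2X_1^{-1}$, we get $X_2=X_\eta$ and $Y_2=Y_\eta$. This yields (7).

Finally, $K=-\mathbf G_{21}$ has conditional expectation $ru^*Y_1^{-1}g_1$ onto $W^*(B,u)$. So $\tau(ruK)=\tau(Xg_1)$, which is the second identity in (8). The first follows by direct computation from (7).
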